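\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Line}{{\mathbb P}^1}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fd}[1]{\langle #1\rangle}

\begin{document}

\title{Decompositions of algebraic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ritt found all relations among complex polynomials under composition, and
his results were later extended to Laurent polynomials. We solve the same
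problem for algebraic functions, with inverses allowed, under an explicit
hypothesis on ramification. The hypothesis holds on a dense Zariski-open
set of rational functions of each degree $\ge 18$, and of curves in
$\Line\times\Line$ of each bidegree $(m,n)$ with $m,n\ge 18$. We show that
these functions satisfy no nontrivial relation of any length. Every
reduced composite is irreducible, has only the visible decompositions, and
has a large monodromy group. As an application we determine which plane
curves of large degree, in general position with respect to a conic, admit
a Poncelet porism.
\end{abstract}

\maketitle


\section{Introduction}

Ritt \cite{Ritt} showed that a complex polynomial factors almost uniquely
under composition: any two of its decompositions into indecomposables are
linked by identities from a short list. Zieve \cite{Z} and Pakovich
\cite{P1} gave a description of the same kind for Laurent polynomials.
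These results depend on the presence of a fiber with only one or two
points. The larger aim described in \cite{Z} is a theory which does
without such a fiber.

The natural setting for that theory is wider than the rational functions.
The basic equation $f(x)=g(y)$ of the subject defines the algebraic
function $g^{-1}\circ f$, and algebraic functions can be composed and
inverted at will. But inverses bring a new difficulty. A composite of
algebraic functions may be reducible, so degrees need not multiply, and
nothing bounds the length of a possible relation. Poncelet's porism gives
relations of every length among algebraic functions of degree two. Even
the absence of relations between $x+1$ and $x^p$, for an odd prime $p$, is
a substantial theorem, due to White \cite{White} and extended by Cohen
\cite{Cohen}.

In this paper we determine all relations among the algebraic functions in
an explicit class, which contains almost all algebraic functions of large
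degree. By a \emph{correspondence} we mean an irreducible curve
$T\subset\Line\times\Line$ whose equation has degree $m\ge 1$ in $x$ and
degree $n\ge 1$ in $y$. We regard $T$ as an $n$-valued function
$x\mapsto y$, and write $T^{-1}$ for the transposed curve. Rational
functions are identified with their graphs, so they are the
correspondences with $n=1$. The letter $\mu$, with or without a subscript,
always denotes a degree-one element of $\C(x)$, that is, a M\"obius
transformation. The composite $T_k\circ\dots\circ T_1$ is the curve whose
fiber over a generic point $u_0$ consists of the last terms, counted with
multiplicity, of all sequences $u_0,\dots,u_k$ with $(u_{i-1},u_i)\in T_i$.
When we call a composite \emph{irreducible}, we mean that it has one
component and that this component has multiplicity one. A correspondence
is \emph{indecomposable} if it is neither a M\"obius transformation nor a
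composite of two correspondences which are not M\"obius transformations.

Say that a degree-$n$ map from a smooth curve to $\Line$ is
\emph{lightly branched} if its monodromy group contains the alternating
group $\Alt(n)$ and each fiber contains at least $8n/9$ unramified points.
This forces $n=1$ or $n\ge 18$. Conversely, a map of degree $n\ge 18$ is
lightly branched if it is \emph{simply branched}, meaning that each fiber
has at least $n-1$ points; its monodromy group is then $\Sym(n)$. We call
a correspondence $T$ \emph{ordinary} if it is smooth, it is not a M\"obius
transformation, both of its projections are lightly branched, and, in case
$m,n>1$, it is not of either of the forms
\begin{enumerate}
\item[(S)] $f(x)=g(y)$,
\item[(B)] $\dfrac{f(x)-f(\mu(y))}{x-\mu(y)}=0$,
\end{enumerate}
with $f,g\in\C(x)$. These two types are set aside because they are
themselves built from rational functions and their inverses. Ordinariness
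is preserved by inversion and by composition with M\"obius
transformations. If each of $m$ and $n$ is $1$ or at least $18$, and
$mn>1$, then it holds on a dense Zariski-open set of curves of bidegree
$(m,n)$; see Lemma~\ref{dense}.

A \emph{reduced word} is a sequence $T_1,\dots,T_k$ of ordinary
correspondences, with $k\ge 1$, in which no $T_{i+1}$ has the form
$\mu\circ T_i^{-1}$. Our version of Ritt's first theorem is the following.

\begin{thm}\label{first}
Let $T_1,\dots,T_k$ be a reduced word, and put $W=T_k\circ\dots\circ T_1$.
\begin{enumerate}
\item[(\thethm.1)] The curve $W$ is irreducible.
\item[(\thethm.2)] If $W=V\circ U$ for correspondences $U$ and $V$, then
there are $0\le l\le k$ and $\mu$ such that
$U=\mu\circ T_l\circ\dots\circ T_1$ and
$V=T_k\circ\dots\circ T_{l+1}\circ\mu^{-1}$.
\item[(\thethm.3)] If $W=S_l\circ\dots\circ S_1$ with every $S_i$
indecomposable, then $l=k$ and $S_i=\mu_i\circ T_i\circ\mu_{i-1}^{-1}$,
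where $\mu_0=\mu_k=x$.
\end{enumerate}
\end{thm}

Here $U$, $V$ and the $S_i$ are arbitrary. Apart from the absence of
immediate cancellation, nothing is assumed about how the $T_i$ are related
to one another, or about the orbits of their critical points. For
instance, if $f_1,g_1,\dots,f_k,g_k$ are simply branched rational functions
of degree at least $18$, then the equations
\[
f_1(x_0)=g_1(x_1),\quad f_2(x_1)=g_2(x_2),\quad\dots,\quad
f_k(x_{k-1})=g_k(x_k)
\]
define an irreducible curve unless some $g_i=f_i\circ\mu$ or some
$f_{i+1}=\mu\circ g_i$.

A word containing $T^{-1}\circ T$ can still have nontrivial branches, since
one may return along a different branch of $T^{-1}$. The next result
accounts for these as well. Fix an algebraic closure $\Omega$ of $\C(t)$.
Let $\cG$ be the graph whose vertices are the fields $\C(u)$ with
$u\in\Omega\setminus\C$, in which $\C(u)$ and $\C(v)$ are joined when
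$(u,v)$ lies on an ordinary correspondence.

\begin{thm}\label{forest}
The graph $\cG$ has no cycles.
\end{thm}

Thus every identity among branches of ordinary algebraic functions reduces
to a triviality by cancelling adjacent inverse branches. The content of
this statement lies in its uniformity. Each conceivable identity defines
its own locus in the space of correspondences, and one might expect the
union of these loci to be Zariski dense. That is what happens for M\"obius
transformations of finite order, and for Poncelet pairs of conics.

Both theorems come from a computation of monodromy groups.

\begin{thm}\label{mon}
Let $T_1,\dots,T_k$ be a reduced word, in which $T_i$ is $n_i$-valued. Let
$L_i$ be the splitting field over $L_0=\C(x)$ of the equation of
$T_i\circ\dots\circ T_1$. Then $L_{i-1}\subseteq L_i$, and
$\Gal(L_i/L_{i-1})$ contains $\Alt(n_i)^{n_1\cdots n_{i-1}}$.
\end{thm}

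Ritt's second theorem concerns curves which have separated variables and
genus zero. In our setting each of these two properties can be
characterized by itself.

\begin{thm}\label{second}
Let $T_1,\dots,T_k$ be a reduced word, and put $W=T_k\circ\dots\circ T_1$.
\begin{enumerate}
\item[(\thethm.1)] The curve $W$ has geometric genus at most one if and
only if there is $0\le l\le k$ such that $T_1^{-1},\dots,T_l^{-1}$ and
$T_{l+1},\dots,T_k$ are rational functions. The genus is then zero.
\item[(\thethm.2)] The curve $W$ is a component of $A(x)=B(y)$ for some
nonconstant $A,B\in\C(x)$ if and only if there is $0\le l\le k$ such that
$T_1,\dots,T_l$ and $T_{l+1}^{-1},\dots,T_k^{-1}$ are rational functions.
Every such pair $A,B$ then has the form
$A=C\circ T_l\circ\dots\circ T_1$ and
$B=C\circ T_{l+1}^{-1}\circ\dots\circ T_k^{-1}$ with $C\in\C(x)$.
\end{enumerate}
\end{thm}

Theorem~\ref{forest} also has a consequence in classical geometry. Let
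$Q\cong\Line$ be a smooth conic, and let $\Gamma$ be a plane curve. A
\emph{Poncelet $k$-gon} is a cyclic sequence of $k\ge 3$ distinct tangents
to $Q$, in which consecutive tangents meet on $\Gamma$. Let $T_\Gamma$ be
the curve of pairs $(x,y)\in Q\times Q$ whose tangents meet on $\Gamma$.

\begin{cor}\label{poncelet}
Let\/ $\Gamma$ be a smooth plane curve of degree at least $18$ which meets
$Q$ transversally, and suppose that no flex line or bitangent of\/ $\Gamma$
is tangent to $Q$. If\/ $T_\Gamma$ has type \emph{(S)} or \emph{(B)}, then
there are infinitely many Poncelet quadrilaterals. Otherwise, for every
$k$, there are only finitely many Poncelet $k$-gons.
\end{cor}

Type (B) with $\mu=x$ gives the curves in Darboux's generalization of
Poncelet's theorem (see \cite{Cil}), so the corollary is a converse to
Darboux's result.

Hypotheses of the kind we impose cannot be dropped from
Theorem~\ref{forest}. Without smoothness, three general functions of large
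degree on a single curve would give a triangle. Without a condition on the
fibers, we would have the identity
\[
f\circ h=f\circ(x^b h),\qquad f=x^a(x+1)^b,\qquad
h=\frac{1-x^a}{x^{a+b}-1},
\]
from \cite{AZ}; for coprime $a$ and $b$, all of its factors have symmetric
monodromy group. The second condition excludes polynomials and Laurent
polynomials. Our results therefore complement those of \cite{Ritt,Z,P1},
and they do not classify the decompositions of all rational functions. We
do not claim that the constants $18$ and $8/9$ are optimal.

The closest earlier result we know is Pakovich's theorem \cite{P2} that the
iterates of a simply branched rational function of degree at least four
have only the visible decompositions into rational functions. Largeness of
monodromy groups was proved for many composites of polynomials by K\"onig,
Neftin and Rosenberg \cite{KNR}; see \cite{Juul} for iterates of rational
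functions, and \cite{Ingram} for Galois actions attached to
correspondences. Reducibility of $g^{-1}\circ f$ for polynomials $f,g$ is
the Davenport--Lewis--Schinzel problem, settled in \cite{BKN}.
Decompositions of algebraic functions were studied algorithmically in
\cite{KLZ}, and Fried \cite{F2} connected Ritt's theory with Poncelet's.
The graph $\cG$ is modeled on the generic graph of Krishnamoorthy
\cite{Kr}, who asked whether that graph is a tree in the \'etale case.

With no distinguished fiber available, our proof uses all the branch points
at once. If a composite had smaller monodromy than expected, then two of
its steps would produce the same extension of some function field. Group
theory, in the spirit of Fried's lemma on reducibility \cite{F1} and of the
arguments in \cite{KNR}, confines this coincidence to three special
configurations. In each of them we obtain two generators of one extension,
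whose discriminants are mostly accounted for by ramification. We show that
two such generators differ by a M\"obius transformation, by a count of
zeros and poles which resembles the proof of Nevanlinna's five-value
theorem. This leads back to types (S) and (B).

Section~\ref{sec-prelim} sets up the language of paths and proves the group
theory we need. Section~\ref{sec-gen} contains the comparison of
generators. We treat the special configurations in
Section~\ref{sec-special}, and arbitrary paths in
Section~\ref{sec-general}. The results stated above are deduced in
Section~\ref{sec-proofs}.


\section{Preliminary reductions}
\label{sec-prelim}

We first check that ordinary correspondences are plentiful.

\begin{lemma}\label{dense}
Suppose each of $m,n$ is $1$ or at least $18$, and $mn>1$. Then the
ordinary correspondences contain a dense Zariski-open set of curves of
bidegree $(m,n)$.
\end{lemma}

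\begin{proof}
A general curve of this bidegree is smooth and irreducible. For fixed
$c\in\Line$, setting $x=c$ maps the space of equations onto the space of
binary forms of degree $n$. If $n>1$, the forms with fewer than $n-1$
distinct roots have codimension two. Since $c$ varies in one dimension,
the first projection of a general curve is simply branched, and likewise so
is the second. Finally let $m,n\ge 18$. The curves of type (S) have
coefficient matrices of rank at most two. Those of type (B) have $m=n$ and
depend on at most $2n+6$ parameters. Hence neither family is dense.
\end{proof}

By a \emph{function field} we mean a finitely generated subfield of
$\Omega$ which properly contains $\C$. For a function field $Z$ put
$G_Z=\Gal(\Omega/Z)$, and abbreviate $G_{\C(u)}$ to $G_u$. Elements of
$\Omega$ denoted by $u$, $v$ or $w$ are nonconstant. For a correspondence
$T$ of bidegree $(m,n)$, the set
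\[
T(u)=\{v\in\Omega:(u,v)\in T\}
\]
is a $G_u$-orbit of size $n$, on which $G_u$ acts through the monodromy
group of the first projection. Any such point $(u,v)$ determines $T$, and
any two such points of $T$ are conjugate under a $\C$-automorphism of
$\Omega$. If $T$ is ordinary then there is no field strictly between
$\C(u,v)$ and $\C(u)$, nor strictly between $\C(u,v)$ and $\C(v)$.

For a finite set $R\subset\Omega\setminus\C$, let $\fd{R}$ be the field
generated over $\C$ by the elementary symmetric functions of $R$. Note
that $\fd{\mu(R)}=\fd{R}$.

\begin{lemma}\label{fields}
Let $T$ be ordinary of bidegree $(m,n)$ with $n>1$, and let $f\in\C(x)$
have degree greater than one.
\begin{enumerate}
\item[(\thethm.1)] Distinct elements of\/ $T(u)$ generate distinct fields
over $\C$.
\item[(\thethm.2)] $\fd{T(u)}=\C(u)$.
\item[(\thethm.3)] If $R=f^{-1}(f(u))\setminus\{u\}$, then $\fd{R}=\C(u)$.
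\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $v'=\mu(v)$ for distinct $v,v'\in T(u)$. By double transitivity,
every element of $T(u)\setminus\{v\}$ equals $\mu(v)$, which is impossible
since $n>2$.

By L\"uroth's theorem, $\fd{T(u)}=\C(s)$ where $s=h(u)$ for some
$h\in\C(x)$. Pick $v\in T(u)$. It has degree $n$ over both $\C(s)$ and
$\C(u)$, so $[\C(u,v):\C(s,v)]=\deg(h)$. If $\deg(h)>1$ then
$\C(s,v)=\C(v)$. In that case $\deg(h)=m$ and $s=g(v)$ with $\deg(g)=n$,
so $T$ is the curve $h(x)=g(y)$, of type (S). This proves
(\ref{fields}.2).

In (\ref{fields}.3) we have $\fd{R}\subseteq\C(u)$. The average of $f$
over $R$ is $f(u)$, so $f(u)\in\fd{R}$. Hence $\fd{R}$ contains the sum of
the elements of $R\cup\{u\}$, and so it contains $u$.
\end{proof}

A \emph{path} of length $k$ is a sequence $u_0,\dots,u_k$ such that
$u_i\in T_i(u_{i-1})$ for an ordinary $T_i$, and such that
$\C(u_i)\ne\C(u_{i-2})$ for $2\le i\le k$. In other words, it is a walk in
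$\cG$ without backtracking, together with a generator for each vertex.
Segments and reversals of paths are paths. We write $(m_i,n_i)$ for the
bidegree of $T_i$. Put $R_1=T_1(u_0)$, and for $i\ge 2$ put
\[
R_i=\{v\in T_i(u_{i-1}):\C(v)\ne\C(u_{i-2})\}.
\]

Call $i\ge 2$ a \emph{turn} if $T_i=\mu\circ T_{i-1}^{-1}$ for some $\mu$.
If $i$ is not a turn then $R_i=T_i(u_{i-1})$. By changing the generators
$u_2,u_3,\dots$ one after another, we may and will assume that
$T_i=T_{i-1}^{-1}$ at every turn. Then (\ref{fields}.1) gives
$R_i=T_i(u_{i-1})\setminus\{u_{i-2}\}$ at a turn, and $n_i>1$ there since
$u_i\in R_i$. Thus $r_i:=\#R_i$ equals $1$ if $n_i=1$, and is at least
$17$ otherwise.

Let $\cX_j$ be the set of all paths of length $j$ which start at $u_0$ and
use the correspondences $T_1,\dots,T_j$. These sets are the levels of a
rooted tree $\cX$, which we call the \emph{tree of the path}. Each element
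of $\cX_{j-1}$ has $r_j$ children, and $G_{u_0}$ acts on $\cX$.

Now let $\cX$ be any rooted tree with levels $\cX_0,\dots,\cX_k$, in which
each element of $\cX_{j-1}$ has $r_j$ children, where $r_j=1$ or
$r_j\ge 17$. Let $\fA_j\cong\Alt(r_j)^{\#\cX_{j-1}}$ be the group of
permutations of $\cX_j$ which induce an even permutation of the children of
each element of $\cX_{j-1}$. A group acting on $\cX$ is \emph{large} if
its image in $\Sym(\cX_j)$ contains $\fA_j$ for every $j$.

\begin{lemma}\label{large}
Let $G$ be large on $\cX$.
\begin{enumerate}
\item[(\thethm.1)] For each $i$, the group $G$ is transitive on the ordered
pairs of elements of $\cX_k$ whose last common ancestor lies in $\cX_i$.
In particular, $G$ is transitive on $\cX_k$.
\item[(\thethm.2)] Suppose $r_k>1$, and let $H$ be the image of $G$ in
$\Sym(\cX_k)$. Then $\fA_k$ is the unique minimal normal subgroup of $H$.
An element of $H$ acts trivially on $\cX_{k-1}$ if and only if it
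normalizes each simple factor of $\fA_k$.
\item[(\thethm.3)] Suppose $G$ also acts on a set $\Sigma$ of size at least
$17$, with kernel $N$ and with image containing $\Alt(\Sigma)$. Then
either $N$ is large on $\cX$, or $\Sigma\cong\cX_j$ as $G$-sets, where $j$
is the least index with $r_j>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
To move one pair to another, proceed level by level. Once the ancestors in
$\cX_{j-1}$ have been matched, an element of $\fA_j$ matches the ancestors
in $\cX_j$. This proves (\ref{large}.1).

The group $H$ permutes the simple factors of $\fA_k$ in the same way that
it permutes $\cX_{k-1}$. This action is transitive, so $\fA_k$ is a
minimal normal subgroup. An element centralizing $\fA_k$ fixes $\cX_{k-1}$
pointwise, and is then trivial because $\Alt(r_k)$ has trivial centralizer
in $\Sym(r_k)$. Any other minimal normal subgroup would centralize
$\fA_k$, so (\ref{large}.2) follows.

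Suppose $N$ is not large, and let $j$ be least such that the image of $N$
in $\Sym(\cX_j)$ does not contain $\fA_j$. Then $r_j>1$, and
(\ref{large}.2), applied to the first $j$ levels, shows that $N$ acts
trivially on $\cX_j$. So $N$ acts trivially on the earlier levels as well,
and the choice of $j$ gives $r_1=\dots=r_{j-1}=1$. Hence $G/N$, which is
$\Alt(\Sigma)$ or $\Sym(\Sigma)$, maps onto $\Alt(\cX_j)$ or $\Sym(\cX_j)$.
This map must be an isomorphism, and since $\#\Sigma>6$ it is induced by a
bijection $\Sigma\to\cX_j$.
\end{proof}


\section{Extensions with two efficient generators}
\label{sec-gen}

Let $Z$ be a function field, and let $R\subset\Omega$ be a $G_Z$-orbit of
size $r\ge 2$. For a place $P$ of $Z$, let $\iota_P$ be $r$ minus the
number of orbits on $R$ of an inertia group at $P$. Choose $x\in R$, and
put
\[
\rho(R/Z)=\sum_P\iota_P,\qquad
\eps(R/Z)=\frac{\rho(R/Z)}{2(r-1)\,[Z(x):\C(x)]}.
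\]
Thus $\rho(R/Z)$ is the ramification term in the Riemann--Hurwitz formula
for $Z(x)/Z$. We call $\eps(R/Z)$ the \emph{efficiency}; it measures the
share of the discriminant of $x$ which is due to ramification.

Say that $R$ is \emph{spread} if, at each place of the field generated by
$R$, at least $3r/4$ of the elements of $R$ take a value in $\Line(\C)$
which is taken by no other element of $R$. This property does not involve
$Z$.

\begin{prop}\label{compare}
Let $R$ and $R'$ be $G_Z$-orbits of size $r\ge 6$ which are doubly
transitive and isomorphic as $G_Z$-sets. Suppose both are spread and both
have efficiency greater than $2/3$. Then $R'=\mu(R)$ for some $\mu$.
\end{prop}

\begin{proof}
Write the isomorphism as $x_i\mapsto y_i$, for $1\le i\le r$. Then
$Z(x_1)=Z(y_1)$. Let $d$ and $d'$ be the degrees of this field over
$\C(x_1)$ and $\C(y_1)$, let $Y$ be its Galois closure over $Z$, and put
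$D=[Y:Z]$. The number $\rho=\rho(R/Z)=\rho(R'/Z)$ exceeds both
$\frac43(r-1)d$ and $\frac43(r-1)d'$, so
\begin{equation}\label{excess}
\frac{6\rho}{r-1}>4(d+d').
\end{equation}
After applying M\"obius transformations to $R$ and $R'$, we may assume that
no $x_i$ or $y_i$ has a pole at a place of $Y$ which ramifies over $Z$.

Fix a set $I$ of four indices, and let $\Delta\in Y$ be the determinant
whose rows are $(1,x_i,y_i,x_iy_i)$ for $i\in I$. We claim that
$\Delta=0$. On $Y$ the functions $x_i$ and $y_i$ have degrees $dD/r$ and
$d'D/r$. Hence $\Delta$ has at most $4(d+d')D/r$ poles, counted with
multiplicity.

To find zeros, let $Q$ be a ramified place of $Y$, whose inertia group
$\langle\sigma\rangle$ has order $e$. Choose a formal parameter $\tau$ at
$Q$ on which $\sigma$ acts by a primitive $e$th root of unity. Consider a
cycle of $\sigma$ on the indices, of length $\ell$. The rows belonging to
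this cycle have the form $\phi(s_i)$, where $\phi$ is a single vector of
power series and the $s_i$ are the products of $\tau^{e/\ell}$ with the
distinct $\ell$th roots of unity. If the $s_i$ are regarded as independent
variables, then the determinant is alternating in the variables belonging
to each cycle. So it is divisible by the product of the differences
$s_i-s_j$, taken over the pairs in $I$ which lie in a common cycle. Each
such difference vanishes to order $e/\ell$ at $Q$.

For $i\ne j$, let $E_{ij}$ be the divisor on $Y$ whose coefficient at $Q$
is $e/\ell$ if $i$ and $j$ lie in a common cycle of length $\ell$, and is
zero otherwise. We have shown that $\Delta$ vanishes on the sum of the six
divisors $E_{ij}$ with $\{i,j\}\subset I$. There are $D/e$ places $Q$
above a given place $P$ of $Z$, so summing over all ordered pairs gives
\[
\sum_{i\ne j}\deg E_{ij}
=\sum_Q\;\sum_{\text{cycles}}\ell(\ell-1)\,\frac{e}{\ell}
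=\sum_P\frac{D}{e}\cdot e\,\iota_P=D\rho.
\]
By double transitivity, every $E_{ij}$ has degree $D\rho/(r(r-1))$. If
$\Delta$ were nonzero then, by (\ref{excess}), it would have more zeros
than poles. This proves the claim.

It follows that any four of the points $(x_i,y_i)$ lie on a curve of
bidegree $(1,1)$ over $Y$. Such a curve is irreducible, because the $x_i$
are distinct and the $y_i$ are distinct. So if $M\in\PGL_2(Y)$ maps $x_i$
to $y_i$ for $i=1,2,3$, then it does so for every $i$.

Finally, let $Q$ be any place of $Y$. Since $R$ and $R'$ are spread, there
are three indices $i$ for which the values $x_i(Q)$ are distinct and the
values $y_i(Q)$ are distinct. As $M$ is determined by these three indices,
it lies in $\PGL_2$ of the local ring at $Q$. Thus $M$ is a morphism from
a projective curve to the affine variety $\PGL_2$, and so it is constant.
\end{proof}

Efficiency can decrease when $Z$ is enlarged, since ramification in the new
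base may absorb ramification of $R$. The next lemma bounds the loss.

\begin{lemma}\label{base}
Let $Z'/Z$ be an extension of degree $h$, and suppose $R$ is an orbit of
both $G_Z$ and $G_{Z'}$. Write $(1-\beta_P)h$ for the number of unramified
places of $Z'$ above a place $P$ of $Z$, and put
$\lambda=\sum_P\beta_P\iota_P/\rho(R/Z)$. Then
\[
\rho(R/Z')\ge(1-\lambda)\,h\,\rho(R/Z)\quad\text{and}\quad
\eps(R/Z')\ge(1-\lambda)\,\eps(R/Z).
\]
Moreover $\iota_{P'}\le\iota_P$ whenever $P'$ lies above $P$. We always
have $\lambda\le\max_P\beta_P$, and if $Z'$ has genus zero then
$\lambda\le 4\max_P\iota_P/\rho(R/Z)$.
\end{lemma}

\begin{proof}
An inertia group at $P'$ is a subgroup of an inertia group at $P$, with
equality if $P'$ is unramified. Also $[Z'(x):\C(x)]=h\,[Z(x):\C(x)]$ for
$x\in R$. This gives everything except the last assertion. For that, a
ramification index $e\ge 2$ is at most $2(e-1)$, so the Riemann--Hurwitz
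formula gives $\sum_P\beta_Ph\le 2(2h-2)<4h$.
\end{proof}

We will apply these results to the following sets.

\begin{lemma}\label{start}
Let $T$ be ordinary of bidegree $(m,n)$ with $n>1$, and let $v\in T(w)$.
\begin{enumerate}
\item[(\thethm.1)] Over $\C(w)$, the set\/ $T(w)$ has $\rho=2m(n-1)$ and
$\eps=1$.
\item[(\thethm.2)] Over $\C(w,v)$, the set\/ $T(w)\setminus\{v\}$ has
$\rho\ge 32(n-1)$ and $\eps>8/9$.
\end{enumerate}
Both sets are spread, and in both cases $\iota_P\le(n-1)/9$ for all $P$.
\end{lemma}

\begin{proof}
Since $T$ is smooth it has genus $(m-1)(n-1)$, so (\ref{start}.1) follows
from the Riemann--Hurwitz formula. Above each place $P$ of $\C(w)$ there
are at least $8n/9$ unramified places of $\C(w,v)$. Each of them
contributes $\iota_P$ to the ramification of $T(w)\setminus\{v\}$. Hence
in (\ref{start}.2) we have
\[
\rho\ge\frac{8n}{9}\cdot 2m(n-1)\ge 32(n-1).
\]
For $v'\in T(w)\setminus\{v\}$ we have $[\C(w,v,v'):\C(v')]=m(n-1)$, so
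$\eps\ge 8n/(9(n-2))$.

An inertia group moves at most $n/9$ elements of $T(w)$, so
$\iota_P\le n/9-1$. At a place where $w$ takes the value $c$, the elements
of $T(w)$ specialize to the points of the fiber of $T$ over $c$. By
smoothness, the multiplicities of these points are their ramification
indices. So at least $8n/9$ of the values are unrepeated, and both sets
are spread.
\end{proof}


\section{Paths of special type}
\label{sec-special}

Throughout this section, $u_0,\dots,u_k$ is a path such that
\[
k\ge 2,\qquad n_2=\dots=n_{k-1}=1,\qquad n_k>1.
\]
Thus $\C(u_1)\supsetneq\C(u_2)\supsetneq\dots\supsetneq\C(u_{k-1})$. Put
$R=R_k$. By Lemma~\ref{fields},
\begin{equation}\label{defn}
\fd{R}=\begin{cases}
\C(u_{k-1})&\text{if $k$ is not a turn,}\\
\C(u_{k-2})&\text{if $k$ is a turn and $k\ge 3$.}
\end{cases}
\end{equation}
Put $Z_1=\C(u_1)$ and $Z_2=\C(u_0,u_1)$. If $n_1>1$, choose
$u_1'\in T_1(u_0)\setminus\{u_1\}$ and put $Z_3=Z_2(u_1')$.

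\begin{lemma}\label{eff}
If $Z$ is one of the fields $Z_i$, and $R$ is a $G_Z$-orbit, then
$\eps(R/Z)>2/3$.
\end{lemma}

\begin{proof}
Write $n=n_k$, and suppose first that $k\ge 3$. Over $\C(u_{k-2})$ the set
$R$ satisfies
\[
\eps\ge 8/9,\qquad\rho\ge 32(n-1),\qquad\iota_P\le(n-1)/9.
\]
If $k$ is a turn, this is (\ref{start}.2). If not, it follows from
(\ref{start}.1) by applying Lemma~\ref{base} to $\C(u_{k-2})/\C(u_{k-1})$,
which has degree at least $18$ and has $\beta_P\le 1/9$. Now $Z_1$ has
genus zero, so the extension $Z_1/\C(u_{k-2})$ has
$\lambda\le 4/(9\cdot 32)=1/72$, however large $k$ may be. Hence
$\eps(R/Z_1)\ge\frac89\cdot\frac{71}{72}$. The same bound holds when $k=2$
is not a turn, by (\ref{start}.1).

The extension $Z_2/Z_1$ has $\beta_P\le 1/9$. So if $Z\supseteq Z_2$ then
$\eps(R/Z_2)\ge(\frac89)^2\cdot\frac{71}{72}$. When $k=2$ is a turn, the
set $R$ is not a $G_{Z_1}$-orbit, and this bound over $Z_2$ comes directly
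from (\ref{start}.2). Finally, the extension $Z_3/Z_2$ has degree $n_1-1$,
and $\beta_P\le n_1/(9(n_1-1))\le 2/17$. Thus in every case
\[
\eps(R/Z)\ge\Bigl(\frac89\Bigr)^2\cdot\frac{71}{72}\cdot\frac{15}{17}
=\frac{2840}{4131}>\frac23.\qedhere
\]
\end{proof}

For each $v\in T_1(u_0)$ there is a unique element of $\cX_{k-1}$ which
begins with $u_0,v$. Let $R^v$ be the set of last terms of its children.
Thus $R^{u_1}=R$, and $\sigma(R^v)=R^{\sigma(v)}$ for $\sigma\in G_{u_0}$.
We can now examine the three coincidences mentioned in the introduction.

\begin{prop}\label{three}
With the above notation:
\begin{enumerate}
\item[(\thethm.1)] If\/ $2$ is not a turn, then $R$ and $T_1^{-1}(u_1)$ are
not isomorphic as $G_{Z_1}$-sets.
\item[(\thethm.2)] If $n_1>1$, then $R$ and $T_1(u_0)\setminus\{u_1\}$ are
not isomorphic as $G_{Z_2}$-sets.
\item[(\thethm.3)] If $n_1>1$, and $R$ and $R^{u_1'}$ are doubly transitive
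and isomorphic as $G_{Z_3}$-sets, then $u_{k-1}\in\C(u_0)$.
\end{enumerate}
\end{prop}

\begin{proof}
In each part, suppose the two sets are isomorphic. They are then doubly
transitive. By Lemmas \ref{start} and \ref{eff}, they are spread and have
efficiency greater than $2/3$. So Proposition~\ref{compare} shows that
they differ by a M\"obius transformation $\mu$.

In (\ref{three}.1) we obtain $R=\mu(T_1^{-1}(u_1))$, so $\fd{R}=\C(u_1)$ by
(\ref{fields}.2). If $k$ is not a turn then (\ref{defn}) gives $k=2$. But
then $T_2=\mu\circ T_1^{-1}$, so that $2$ is a turn after all. If $k$ is a
turn then (\ref{defn}) gives $k=3$. Here $T_2$ is a rational function $f$,
and $R=f^{-1}(f(u_1))\setminus\{u_1\}$. So $T_1^{-1}$ has type (B),
although it is ordinary.

In (\ref{three}.2) we obtain $R=\mu(R')$, where
$R'=T_1(u_0)\setminus\{u_1\}$. Suppose first that $k=2$ is a turn, so that
$R=T_1^{-1}(u_1)\setminus\{u_0\}$. Then $T:=\mu\circ T_1$ satisfies
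\begin{equation}\label{darboux}
T(u)\setminus\{v\}=T^{-1}(v)\setminus\{u\}
\end{equation}
for $(u,v)=(u_0,\mu(u_1))$, and hence for every $u$ and every $v\in T(u)$.
If $v,v'\in T(u)$ are distinct, then (\ref{darboux}) shows that both
$(v,v')$ and $(v',v)$ lie on $T$. So $T=T^{-1}$, and (\ref{darboux}) says
that the sets $S(u):=\{u\}\cup T(u)$ satisfy $S(v)=S(u)$ exactly when
$v\in S(u)$. Write $\fd{S(u)}=\C(f(u))$ with $f\in\C(x)$. Then $f(u)$ and
the symmetric functions of $S(u)$ are rational expressions in one another,
so $S(v)=S(u)$ if and only if $f(v)=f(u)$. Hence $S(u)=f^{-1}(f(u))$, and
$T$ has type (B), a contradiction.

In the other cases of (\ref{three}.2), equation (\ref{defn}) gives
$\fd{R'}=\fd{R}\subseteq\C(u_1)$. Therefore
$\C(u_0)=\fd{R'\cup\{u_1\}}\subseteq\C(u_1)$, so $T_1=g^{-1}$ for some
$g\in\C(x)$. Now (\ref{fields}.3) gives $\fd{R}=\C(u_1)$. If $k$ is not a
turn then $k=2$, and the equation $T_2(u_1)=\mu(R')$ says that $T_2$ has
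type (B). So $k$ is a turn, whence $k=3$. Thus $T_2$ is a rational
function $f$, and
\[
\mu\bigl(g^{-1}(u_0)\setminus\{u_1\}\bigr)=f^{-1}(u_2)\setminus\{u_1\}.
\]
In particular $\deg(f)=\deg(g)$, and $f\circ\mu$ takes the value $u_2$ at
two elements of $g^{-1}(u_0)$. By double transitivity $f\circ\mu$ is
constant on $g^{-1}(u_0)$, so $u_2\in\C(u_0)$. Comparing degrees gives
$\C(u_2)=\C(u_0)$, which is not allowed in a path.

In (\ref{three}.3) we obtain $R^{u_1'}=\mu(R^{u_1})$. Since $G_{u_0}$ is
doubly transitive on $T_1(u_0)$, we have $R^{v'}=\mu(R^v)$ for all distinct
$v,v'\in T_1(u_0)$. As $n_1\ge 3$, the sets $R^v$ all coincide, so
$\fd{R}\subseteq\C(u_0)$. The result now follows from (\ref{defn}), unless
$k=2$ is a turn. In that case $R\cup\{u_0\}=T_2(u_1)$, and
(\ref{fields}.2) gives $u_1\in\C(u_0)$.
\end{proof}


\section{Arbitrary paths}
\label{sec-general}

The goal of this section is the following result.

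\begin{thm}\label{main}
Let $u_0,\dots,u_k$ be a path, with tree $\cX$. Then $G_{u_0}$ is large on
$\cX$, and distinct elements of $\cX_k$ have distinct last terms.
Consequently $\C(u_0,u_k)=\C(u_0,\dots,u_k)$, and this field has degree
$r_1\cdots r_k$ over $\C(u_0)$.
\end{thm}

The last sentence follows from the first two assertions and
(\ref{large}.1). We begin by deducing the second assertion from the first.

\begin{lemma}\label{inj}
Suppose the largeness assertion of Theorem~\ref{main} holds for all paths
of length at most $k$. Then, for every path of length $k$, distinct
elements of $\cX_k$ have distinct last terms.
\end{lemma}

\begin{proof}
Suppose $(u_0,\dots,u_k)$ and $(v_0,\dots,v_k)$ are distinct elements of
$\cX_k$ with $u_k=v_k$. Let $j$ be the largest index with $r_j>1$. The
two paths have distinct ancestors in $\cX_j$, and $v_k\in\C(v_j)$. Some
element of $\fA_j$ moves $(u_0,\dots,u_j)$ and fixes $(v_0,\dots,v_j)$. By
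largeness, we conclude:
\begin{equation}\label{move}
\text{$j<k$, and some $\sigma\in G_{u_0}$ fixes $u_{j-1}$ and $u_k$ but
moves $u_j$.}
\end{equation}

The reversed path $u_k,\dots,u_{j-1}$ and its image under $\sigma$ are
distinct. They have the same first term and the same last term, and they
use the same correspondences. So we may apply (\ref{move}) to them. It
shows first that their final step is single-valued, that is, $m_j=1$. The
step before it is not single-valued, since $n_{j+1}=1$ implies $m_{j+1}>1$.
Hence some automorphism fixes $u_{j+1}$ and $u_{j-1}$ but moves $u_j$.
Thus $\C(u_{j-1},u_{j+1})$ is a proper subfield of $\C(u_j)$. But
$\C(u_{j-1})$ and $\C(u_{j+1})$ are both maximal proper subfields of
$\C(u_j)$, so they are equal. This contradicts the definition of a path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{inj} it suffices to prove largeness, which we do by induction
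on $k$. For $k=1$ it holds because $T_1$ is ordinary. Let $k\ge 2$, and
assume the theorem for all shorter paths. We must show that the image of
$G_{u_0}$ in $\Sym(\cX_k)$ contains $\fA_k$, and we may assume $r_k>1$.
For $v\in T_1(u_0)$, let $\cY^v$ be the subtree of $\cX$ with root
$(u_0,v)$, and write $\cY^v_j=\cY^v\cap\cX_j$. Put $\cY=\cY^{u_1}$ and
$Z_2=\C(u_0,u_1)$.

We first show that $G_{Z_2}$ is large on $\cY$. By induction, $G_{u_1}$ is
large on the tree $\cX'$ of the path $u_1,\dots,u_k$. Suppose $2$ is a
turn. Then $\cY$ is obtained from $\cX'$ by deleting the vertex
$(u_1,u_0)$ and its descendants, and $G_{Z_2}$ is the stabilizer of this
vertex. This stabilizer induces all even permutations of the rest of
$\cX'_1$, and it contains the kernel of the action on $\cX'_1$. So it is
large on $\cY$. Now suppose $2$ is not a turn, so that $\cY\cong\cX'$. If
$m_1=1$ then $G_{Z_2}=G_{u_1}$. If $m_1>1$ then $G_{Z_2}$ contains the
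kernel of $G_{u_1}$ on $T_1^{-1}(u_1)$. Were this kernel not large,
(\ref{large}.3) would give $T_1^{-1}(u_1)\cong R_j$, where $j\ge 2$ is
least with $n_j>1$. That contradicts (\ref{three}.1) for the path
$u_0,\dots,u_j$.

If $n_1=1$ then $Z_2=\C(u_0)$, and we are done. So assume $n_1>1$, and let
$N$ be the kernel of $G_{u_0}$ on $T_1(u_0)$. It is also the kernel of
$G_{Z_2}$ on $T_1(u_0)\setminus\{u_1\}$. By (\ref{large}.3) and
(\ref{three}.2), applied as in the previous paragraph, $N$ is large on
$\cY$. Being normal in $G_{u_0}$, it is large on every $\cY^v$. Let $N^v$
be its kernel on $\cY^v$.

We claim that the groups $N^v$ are distinct. Otherwise, by double
transitivity, $N^{u_1}=N^{u_1'}$ for some $u_1'\ne u_1$ in $T_1(u_0)$.
Suppose first that $r_j>1$ for some $j$ with $2\le j<k$, and take the
largest such $j$. By (\ref{large}.2), the kernel of $N$ on $\cY^v_{k-1}$
is determined by the quotient $N/N^v$. Hence $N$ has the same kernel on
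$\cY^{u_1}_{k-1}$ as on $\cY^{u_1'}_{k-1}$. By the choice of $j$, the same
is true at level $j$. But by induction some element of $G_{u_0}$ induces a
nontrivial element of $\fA_j$ supported on $\cY^{u_1}_j$. This element
lies in $N$, which is a contradiction.

Suppose instead that $r_2=\dots=r_{k-1}=1$, so that we are in the setting
of Section~\ref{sec-special}. Then $N$ acts on $R^{u_1}$ and $R^{u_1'}$
with the same kernel, and each image contains the alternating group. So
there is an $N$-equivariant bijection between these two sets. It is
unique, because the alternating group has trivial centralizer. The group
$G_{Z_3}$ contains $N$ as a normal subgroup and preserves both sets, so by
uniqueness the bijection is $G_{Z_3}$-equivariant. Now (\ref{three}.3)
gives $u_{k-1}\in\C(u_0)$. But by induction $u_{k-1}$ has degree $n_1>1$
over $\C(u_0)$. This proves the claim.

The groups $N^v$ are conjugate in $G_{u_0}$, so they have the same finite
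index in $N$. Hence none contains another. Fix $v$, and let $\fA_k^v$ be
the part of $\fA_k$ supported on $\cY^v_k$. For $w\ne v$, the image of
$N^w$ in $\Sym(\cY^v_k)$ is a nontrivial normal subgroup of the image of
$N$. By (\ref{large}.2) it contains $\fA_k^v$. If this last property holds
for two normal subgroups of $N$, then it holds for their intersection:
indeed, the intersection contains their commutator subgroup, and $\fA_k^v$
is perfect. So the image of $\bigcap_{w\ne v}N^w$ in $\Sym(\cY^v_k)$
contains $\fA_k^v$. This intersection acts trivially on the rest of
$\cX_k$. Letting $v$ vary, we find that the image of $G_{u_0}$ contains
$\fA_k$.
\end{proof}


\section{Proofs of main results}
\label{sec-proofs}

\subsection{Proof of Theorem~\ref{forest}}
A cycle in $\cG$ gives a path $u_0,\dots,u_k$ with $k\ge 3$ and $u_k=u_0$.
By Theorem~\ref{main} we have $r_1\cdots r_k=1$, so every $T_i$ is a
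rational function of degree greater than one. But then
$\C(u_k)\subsetneq\C(u_0)$, which is absurd. \qed

\subsection{Proof of Theorem~\ref{mon}}
Let $T_1,\dots,T_k$ be a reduced word. Then every sequence $u_0,\dots,u_k$
with $u_i\in T_i(u_{i-1})$ is a path without turns, so $r_i=n_i$. By
Theorem~\ref{main}, the last terms of the elements of $\cX_i$ are distinct
and form a single $G_{u_0}$-orbit. Hence $T_i\circ\dots\circ T_1$ is
irreducible, and $L_i$ is the fixed field of the kernel of $G_{u_0}$ on
$\cX_i$. The assertions now follow from largeness. \qed

\medskip
This argument also proves (\ref{first}.1). In the next two subsections we
keep its notation, and for $j\le i$ we write $K_{j,i}=\C(u_j,\dots,u_i)$.
Thus $K:=K_{0,k}$ is the function field of $W$. Applying
Theorem~\ref{main} to segments of the path, we obtain
\begin{equation}\label{degree}
[K_{j,k}:K_{j,i}]=n_{i+1}\cdots n_k\qquad(0\le j\le i\le k).
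\end{equation}
The right side does not depend on $j$. So $K_{0,i}$ and $K_{j,k}$ are
linearly disjoint over $K_{j,i}$, and in particular
\begin{equation}\label{meet}
K_{0,i}\cap K_{j,k}=K_{j,i}\qquad(0\le j\le i\le k).
\end{equation}

\subsection{Proof of Theorem~\ref{second}}
If some $T_i$ has $m_i,n_i>1$, then $K$ contains a field of genus
$(m_i-1)(n_i-1)>1$. Suppose next that $T_i$ and $T_{i+1}^{-1}$ are
rational functions, and put $n=n_{i+1}$. Then $K_{i-1,i+1}$ has degree $n$
over $\C(u_{i-1})$. By (\ref{start}.1) and Lemma~\ref{base}, this
extension has $\rho\ge\frac89\cdot 18\cdot 2(n-1)$, so $K_{i-1,i+1}$ has
genus at least $15(n-1)>1$. If neither situation occurs, then the word has
the shape described in (\ref{second}.1), and in that case $K=\C(u_l)$.
This proves (\ref{second}.1).

Suppose $A(u_0)=B(u_k)$ with $A,B$ nonconstant. The group $H$ generated by
$G_{u_0}$ and $G_{u_k}$ acts on the component of $\cG$ which contains the
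path. This component is a tree, by Theorem~\ref{forest}. Since $H$ fixes
$A(u_0)$, the $H$-orbit of the vertex $\C(u_0)$ is finite. So $H$
preserves a finite subtree, and hence preserves its center, which is a
vertex or an edge. An automorphism of a tree which fixes a vertex cannot
reverse an edge. Therefore some vertex $p$ is fixed by both $G_{u_0}$ and
$G_{u_k}$.

The group $G_{u_0}$ fixes every vertex between $\C(u_0)$ and $p$. By
Theorem~\ref{main} and (\ref{fields}.1), each step from $\C(u_0)$ towards
$p$ is therefore given by a rational function. The same holds for the
steps from $\C(u_k)$ towards $p$. The path from $\C(u_0)$ to $\C(u_k)$
follows the first of these routes until it meets the second, and then
follows the second backwards. So the word has the shape described in
(\ref{second}.2).

Conversely, if the word has this shape, put $f=T_l\circ\dots\circ T_1$ and
$g=T_{l+1}^{-1}\circ\dots\circ T_k^{-1}$. Then $f(u_0)=u_l=g(u_k)$. By
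(\ref{meet}) with $i=j=l$, we have $\C(u_0)\cap\C(u_k)=\C(u_l)$. So
$A(u_0)=B(u_k)$ implies that $A=C\circ f$ and $B=C\circ g$ for some
$C\in\C(x)$. \qed

\subsection{Proof of Theorem~\ref{first}}
We have already proved (\ref{first}.1). We next show that every field
between $\C(u_0)$ and $K$ is one of the $K_{0,i}$. Such a field
corresponds to a block for the action of $G_{u_0}$ on $\cX_k$, containing
the given path $\xi=(u_0,\dots,u_k)$. Let $i$ be largest such that all
members of the block begin with $u_0,\dots,u_i$. If $i<k$, then some
member $\eta$ first differs from $\xi$ at position $i+1$. By
(\ref{large}.1), the block contains every path which first differs from
$\xi$ at that position, and likewise for $\eta$. So the block consists of
all paths beginning with $u_0,\dots,u_i$, and the field is $K_{0,i}$.
Reversing the path, we see also that every field between $\C(u_k)$ and $K$
is one of the $K_{j,k}$.

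Now let $W=V\circ U$. Since $W$ has multiplicity one, there is a unique
$z\in U(u_0)$ with $u_k\in V(z)$. Hence $z\in K$. Counting the values of
$W$ gives $\#W(u_0)=\#U(u_0)\cdot\#V(z)$, which means that
\begin{equation}\label{count}
[K:\C(u_0,z)]=[\C(z,u_k):\C(z)].
\end{equation}
Write $\C(u_0,z)=K_{0,i}$ with $i$ as large as possible, and
$\C(z,u_k)=K_{j,k}$ with $j$ as small as possible.

Suppose $i<j$. By the choice of $i$ and $j$, there is
$\sigma\in G_{K_{0,i}}$ which moves $u_{i+1}$, and there is
$\tau\in G_{K_{j,k}}$ which moves $u_{j-1}$. By (\ref{fields}.1), the
sequence
\[
\tau(u_0),\,\dots,\,\tau(u_{j-1}),\,u_j,\,u_{j-1},\,\dots,\,u_i,\,
\sigma(u_{i+1}),\,\dots,\,\sigma(u_k)
\]
is a path. Its length is $k+2(j-i)$. On the other hand, $\sigma$ and
$\tau$ fix $z$, so $(\tau(u_0),z)\in U$ and $(z,\sigma(u_k))\in V$. Thus
$(\tau(u_0),\sigma(u_k))\in W$, and there is a path of length $k$ with the
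same endpoints. This contradicts Theorem~\ref{forest}.

Hence $j\le i$, and (\ref{meet}) gives $z\in K_{j,i}$. By (\ref{count})
and (\ref{degree}), the fields $\C(z)$ and $K_{j,i}$ have the same index in
$K_{j,k}$, so they are equal. In particular $K_{j,i}$ has genus zero. The
proof of (\ref{second}.1), applied to the segment $u_j,\dots,u_i$, shows
that $K_{j,i}=\C(u_l)$ for some $l$. So $z=\mu(u_l)$. Since a
correspondence is determined by any one of its nonconstant points,
(\ref{first}.2) follows from (\ref{first}.1).

Finally we prove (\ref{first}.3), by induction on $k$. By (\ref{first}.1)
and (\ref{first}.2), the correspondence $W$ is indecomposable exactly when
$k=1$. So we may assume $k,l>1$. Since $W$ is irreducible, the sequences
which start at $u_0$ and follow $S_1,\dots,S_l$ are conjugate over
$\C(u_0)$ and have distinct last terms. It follows that
$V=S_l\circ\dots\circ S_2$ is irreducible. Apply (\ref{first}.2) to
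$W=V\circ S_1$. As $S_1$ is indecomposable, we get $S_1=\mu_1\circ T_1$
and $V=T_k\circ\dots\circ T_3\circ(T_2\circ\mu_1^{-1})$. The latter is the
composite of a reduced word of length $k-1$, so the induction applies.
\qed

\subsection{Proof of Corollary~\ref{poncelet}}
Send a pair $(x,y)\in Q\times Q$ to the intersection of the tangents at $x$
and $y$. This defines a double cover of the plane, branched along $Q$,
which maps $\{x\}\times Q$ isomorphically onto the tangent at $x$. The
curve $T=T_\Gamma$ is the preimage of $\Gamma$. It satisfies $T=T^{-1}$
and has bidegree $(n,n)$, where $n=\deg(\Gamma)$. By transversality it is
smooth, and hence irreducible. Every tangent to $Q$ meets $\Gamma$ in at
least $n-1$ distinct points, so both projections of $T$ are simply
branched.

If $T$ does not have type (S) or (B), then it is ordinary. Suppose there
are infinitely many Poncelet $k$-gons. Then the variety which parametrizes
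them contains a curve. The generic point of this curve gives distinct
$u_0,\dots,u_{k-1}\in\Omega$ such that $u_i\in T(u_{i-1})$ for
$1\le i\le k$, where $u_k=u_0$. One of the $u_i$ is nonconstant, so all of
them are. Since $u_{i-1}$ and $u_{i+1}$ are distinct elements of $T(u_i)$,
the sequence $u_0,\dots,u_k$ is a path, by (\ref{fields}.1). This
contradicts Theorem~\ref{forest}.

If $T$ has type (S) or (B), then it is a curve $f(x)=g(y)$, possibly with
the graph of one M\"obius transformation removed. For general $c$, the
fibers $f^{-1}(c)$ and $g^{-1}(c)$ have at least $18$ points each. So we
can choose four distinct points $x,x'\in f^{-1}(c)$ and $y,y'\in g^{-1}(c)$
with $\{x,x'\}\times\{y,y'\}\subset T$. Since $T$ is symmetric, the
tangents at $x,y,x',y'$ form a Poncelet quadrilateral. \qed


\end{document}
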